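\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Hitchin's Calibration Problem for $\mathrm{SU}(n)$\\ and Volume-Minimizing Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
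\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\maketitle

\begin{abstract}
We determine the comass and the calibrated planes of the bi-invariant
five-form on $\SU(n)$ for every $n\geq4$. The planes are the conjugates of
the five-dimensional principal subspace of $\su(4)$. Consequently, a round
five-sphere minimizes volume in twice the generator of $H_5(\SU(n),\Z)$,
uniquely up to translations, while the generator has no calibrated
representative. We answer Hitchin's question of which principal subspaces
of $\su(n)$ are calibrated by primitive forms, for all $n$ and in all
degrees. We also show that the Pfaffian form calibrates a principal subspace
of $\so(2\ell)$ for every $\ell\geq3$.
\end{abstract}

\section{Introduction.}

Let $G$ be a compact simple Lie group with a bi-invariant metric. Under a
principal $\su(2)$-subalgebra, its Lie algebra is a sum of irreducible
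submodules whose dimensions are the degrees of the primitive invariant forms
\cite{Kostant1959}. We call these submodules \emph{principal subspaces}.
The \emph{comass} of an alternating $d$-form $\alpha$ is the maximum of
$|\alpha|$ on orthonormal $d$-tuples, and a $d$-plane is \emph{calibrated}
by $\alpha$ if it realizes this maximum. If $\alpha\neq0$ is invariant, then
a cycle in $G$ whose tangent planes are calibrated and oriented by $\alpha$
has least volume in its real homology class \cite{HarveyLawson}.

Hitchin conjectured that a nonzero primitive form never vanishes on all the
principal subspaces of the matching dimension \cite{Hitchin2011}. He later
showed that the principal subspaces are critical points of the corresponding
forms on the Grassmannian, and raised the question of whether they are
calibrated \cite{Hitchin2023}. He proved nonvanishing for the forms attached
to transitive actions on spheres. Bushek and Kumar showed that the conjecture
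follows from its simply-laced cases \cite{BushekKumar}, and Jia proved it for
$\su(n)$ when the degree is prime \cite{Jia}. These results do not compare
the critical value with the maximum.

In degree three the maximum is attained on the subalgebras of long roots,
and Hodge duality then settles codimension three
\cite{Tasaki,OhnitaTasaki}; see \cite{Fox} for a recent complex version.
The next degree is five, which occurs only for $\su(n)$ with $n\geq3$.
For $n=3$ this is codimension three. As far as we know, the comass has not
been determined for any $n\geq4$. We show that it is attained on one of
Hitchin's subspaces. Write $W_k\subset\su(n)$ for the principal subspace of
dimension $2k+1$, and $\omega_{2k+1}$ for the primitive form of
Definition~\ref{def:trace}.

\begin{theorem}\label{thm:five}
Let $n\geq4$. For the Frobenius norm on $\su(n)$, the form $\omega_5$ has
comass $3$. Its calibrated planes are exactly the conjugates of
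$W_2\subset\su(4)\subset\su(n)$.
\end{theorem}

\begin{theorem}\label{thm:classification}
Let $1\leq k<n$. The principal subspace $W_k\subset\su(n)$ is calibrated by
$\omega_{2k+1}$ if and only if $(n,k)=(2,1)$ or $(n,k)=(4,2)$.
\end{theorem}

Under $\su(4)\cong\so(6)$, the second case begins an infinite family.

\begin{theorem}\label{thm:pfaffian}
Let $\ell\geq3$. The planes calibrated by the primitive form of $\so(2\ell)$
associated with the Pfaffian are exactly the conjugates of the principal
subspace $\so(2\ell-1)^\perp$.
\end{theorem}

The resulting volume-minimizing cycles are described in
Corollaries~\ref{cor:cycles} and~\ref{cor:spin}. Our results concern the
calibration question. They do not settle the nonvanishing conjecture in
composite degree.

To prove Theorem~\ref{thm:five}, we first bound the spectrum of the standard
polynomial in four Hermitian matrices (Proposition~\ref{prop:spectrum}).
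Every vector in a calibrated five-plane is a value of this polynomial.
Since the unit sphere of the plane has no almost complex structure, it
contains a vector for which the spectral bound gives the sharp constant.
The other two theorems also use averaging over spheres, an idea that we take
from Liu \cite{Liu} and Hitchin \cite[Section 4]{Hitchin2023}; see also
\cite{Le}.

\section{Alternating products of four matrices.}\label{sec:four}

We identify $\su(n)$ with the traceless Hermitian matrices by multiplication
by $\sqrt{-1}$. For any matrix $A$, put $\|A\|^2=\tr A^*A$.

\begin{definition}[Alternating trace]\label{def:trace}
Let $\St_j(A_1,\ldots,A_j)=\sum_{\pi\in S_j}\sgn(\pi)A_{\pi(1)}\cdots
A_{\pi(j)}$, and let
\[
 \omega_{2k+1}(A_0,\ldots,A_{2k})=\tr\bigl(A_0\St_{2k}(A_1,\ldots,A_{2k})\bigr).
\]
\end{definition}

Cyclicity of the trace gives $\tr\St_{2k}=0$ and
$\tr\St_{2k+1}=(2k+1)\omega_{2k+1}$. For $1\leq k<n$, the form
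$\omega_{2k+1}$ spans the primitive forms of its degree \cite{Kostant1958}.
On Hermitian arguments $\St_{2k}^*=(-1)^k\St_{2k}$, so $\omega_{2k+1}$ is real
up to a power of $\sqrt{-1}$, and $\omega_5$ is real.

Let $\sigma_1,\sigma_2,\sigma_3$ be $\sqrt{-1}$ times the Pauli matrices, and
let $\sigma_4=I_2$. Then $\sigma_i\sigma_j^*+\sigma_j\sigma_i^*=2\delta_{ij}$,
and the $\sigma_i/\sqrt2$ form an orthonormal basis of $M_2(\C)$.

\begin{example}[$\su(4)$]\label{ex:clifford}
The matrices
\[
 \gamma_0=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad
 \gamma_i=\begin{bmatrix}0&\sigma_i\\ \sigma_i^*&0\end{bmatrix}
 \quad(1\leq i\leq4)
\]
anticommute and have square $I$, and
$\gamma_1\gamma_2\gamma_3\gamma_4=\pm\gamma_0$. The $\gamma_i/2$ are
orthonormal, and $|\omega_5|$ takes the value $24\cdot4/2^5=3$ on them.
Their span is the orthogonal complement of the subalgebra
$\so(5)\cong\spp(2)$ spanned by their commutators. The irreducible
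four-dimensional representation of $\su(2)$ is quaternionic, so this
subalgebra contains a principal $\su(2)$ of $\su(4)$. For that choice, the
$\gamma_i$ span $W_2$.
\end{example}

We use matrix-valued exterior forms $X=\sum_JX_J\theta_J$ on Euclidean
$\R^4$. Put $X^*=\sum_JX_J^*\theta_J$ and $|X|^2=\sum_J\|X_J\|^2$, and identify
a four-form with its coefficient at $\theta_1\theta_2\theta_3\theta_4$.
One-forms satisfy $(XY)^*=-Y^*X^*$ and $|XY|\leq|X||Y|$. A two-form $F$ has
self-dual and anti-self-dual parts $F_\pm$, and
\begin{equation}\label{eq:duality}
 \tr F^*F=|F_+|^2-|F_-|^2.
\end{equation}
Changing the sign of $\theta_4$ exchanges the two parts, so it is enough to
prove estimates for $F_+$.

For a one-form $X$, put $\widehat X=2^{-1/2}\sum_i\sigma_i\otimes X_i$, so that
$\|\widehat X\|=|X|$. Let $\tr_2$ be the trace over the factor $M_2(\C)$, and
put $Z^\circ=Z-\frac12I_2\otimes\tr_2Z$. Then
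$\|Z^\circ\|^2=\|Z\|^2-\frac12\|\tr_2Z\|^2$. We have
$\sigma_1\sigma_2^*=\sigma_3\sigma_4^*=\sigma_3$, and similarly after cyclic
permutation of $1,2,3$. Expanding the product therefore gives
\begin{equation}\label{eq:spinor}
 \tr_2(\widehat X\widehat Y^*)=\sum_iX_iY_i^*,\qquad
 \|(\widehat X\widehat Y^*)^\circ\|=|(XY^*)_+|.
\end{equation}

For real $b$, the quantity $\tr(bb^*)^2$ below is a multiple of the first
Pontryagin form of a Grassmannian, whose comass was found by Gluck, Mackenzie
and Morgan \cite{GMM}; see also \cite{DadokHarvey}. We need a complex version
with a remainder.

\begin{lemma}[The quartic term]\label{lem:quartic}
Let $b$ be a matrix-valued one-form and $v$ a unit vector. Put $\beta=|b|^2$
and $u=\max(0,|v^*b|^2-\beta/2)$. Then
\[
 |\tr(bb^*)^2|\leq\max_\pm|(bb^*)_\pm|^2\leq\tfrac34\beta^2-u^2.
\]
If $b$ has one row, the right side is $\beta^2/2$. If $b$ has two rows and
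$|(bb^*)_+|^2=\frac34\beta^2$, then after a unitary change of rows,
$b_i=\overline{\sigma_i}R$ with $R$ independent of $i$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:duality}. Write
$\widehat b\,\widehat b^*=\sum_jp_j\psi_j\psi_j^*$ with unit vectors $\psi_j$,
where $p_j>0$ and $\sum p_j=\beta$. The positive semidefinite matrix
$\tr_2(\psi_j\psi_j^*)$ has trace one and rank at most two. Apart from zeros,
its eigenvalues are $\frac12\pm s_j$ with $0\leq s_j\leq\frac12$. Thus
$\|(\psi_j\psi_j^*)^\circ\|^2=\frac34-s_j^2$, and \eqref{eq:spinor} gives
$u\leq\sum p_js_j$. By convexity,
\[
 |(bb^*)_+|^2\leq\beta\sum_jp_j\bigl(\tfrac34-s_j^2\bigr)
 \leq\tfrac34\beta^2-u^2.
\]
In the stated case of equality, all $s_j$ vanish and the
$(\psi_j\psi_j^*)^\circ$ coincide. Each partial trace is then $I_2/2$, so the
$\psi_j\psi_j^*$ coincide. After a unitary change of rows, every column of
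$\widehat b$ is a multiple of $e_1\otimes e_1+e_2\otimes e_2$. The formula
$b_i=2^{-1/2}\tr_2((\sigma_i^*\otimes I)\widehat b)$ gives the claim.
\end{proof}

\begin{lemma}[The mixed term]\label{lem:mixed}
Let $a$ and $x$ be matrix-valued one-forms with $a=a^*$. Then
\[
 |(ax)_\pm|^2\leq\tfrac58|a|^2|x|^2.
\]
If $x$ is a column and $(x^*x)_\pm=0$, then
$|(ax)_\pm|^2\leq\frac12|a|^2|x|^2$, with the same sign.
\end{lemma}

\begin{proof}
We may assume that $x$ is a column. Put $y=(\widehat{x^*})^*$, a matrix with
two columns $y_1,y_2$, and put $Z=\widehat ay$. By \eqref{eq:spinor},
$|(ax)_+|=\|Z^\circ\|$. If $(x^*x)_+=0$, then $y^*y=\frac12|x|^2I_2$, which
proves the last assertion. In general,
\begin{equation}\label{eq:split}
 2|(ax)_+|^2=\|Z\|^2+\bigl(\|Z\|^2-\|\tr_2Z\|^2\bigr).
\end{equation}

Choose unit vectors $\psi=(\psi_1,\psi_2)$ and $\chi=(\chi_1,\chi_2)$ such that
$\psi^*\widehat a\chi$ is the operator norm of $\widehat a$. This number is
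$\sum_i\tr(a_iN_i)$, where
$N_i=2^{-1/2}\sum_{\alpha,\beta}(\sigma_i)_{\alpha\beta}\chi_\beta\psi_\alpha^*$.
We have $\sum_i\|N_i\|^2=1$. The identity
$\sum_i(\sigma_i)_{\alpha\beta}(\sigma_i)_{\mu\nu}
=2(\delta_{\alpha\beta}\delta_{\mu\nu}-\delta_{\alpha\nu}\delta_{\beta\mu})$
gives
\[
 \Bigl|\sum_i\tr N_i^2\Bigr|=2\,|\det(\psi_\alpha^*\chi_\beta)|
 \leq2\|\psi_1\|\|\psi_2\|\|\chi_1\|\|\chi_2\|\leq\tfrac12.
\]
Hence the squared norms of the Hermitian parts of the $N_i$ have sum at most
$\frac34$. Only these parts contribute to the real number
$\sum_i\tr(a_iN_i)$. The operator norm of $\widehat a$ is therefore at most
$\frac{\sqrt3}2|a|$, and $\|Z\|^2\leq\frac34|a|^2|x|^2$.

Let $R_1,R_2$ be the block rows of $\widehat a$. Since $\tr(a_ia_j)$ is
symmetric in $i,j$, we have
$\tr(R_\alpha^*R_\beta)=\frac12|a|^2\delta_{\alpha\beta}$. Put $w_1=y_2$,
$w_2=-y_1$ and $T_{efg}=\sum_\alpha\overline{(R_\alpha)_{ef}}(w_\alpha)_g$.
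The blocks of $Z$ are the vectors $R_\alpha y_\beta$, so
\[
 \|Z\|^2-\|\tr_2Z\|^2=\sum_{\alpha,\beta}(R_\alpha w_\beta)^*R_\beta w_\alpha
 =\sum_{e,f,g}T_{efg}\overline{T_{egf}}
 \leq\sum_{e,f,g}|T_{efg}|^2=\tfrac12|a|^2|x|^2.
\]
Substituting both bounds in \eqref{eq:split} completes the proof.
\end{proof}

For the rest of this section, let $A_1,\ldots,A_4$ be Hermitian matrices of
norm one, and put
\[
 X=\sum_iA_i\theta_i,\qquad S=X^4=\St_4(A_1,\ldots,A_4).
\]
Write $X=\left[\begin{smallmatrix}a&b\\b^*&c\end{smallmatrix}\right]$ with
respect to the image and the kernel of an orthogonal projection $\Pi$.
The first diagonal block of $X^4$ is $(a^2+bb^*)^2+(ab+bd)(b^*a+cb^*)$.
A cyclic shift changes the sign of the trace of a product of four one-forms.
Therefore
\begin{equation}\label{eq:block}
 \tr(\Pi S)=\tr(bb^*)^2+\tr\bigl((ab)^*ab\bigr)-\tr\bigl((cb^*)^*cb^*\bigr).
\end{equation}
When $\Pi=vv^*$ has rank one, we write
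$X=\left[\begin{smallmatrix}z&x^*\\x&D\end{smallmatrix}\right]$ and $m=|x|^2$.
The middle term of \eqref{eq:block} vanishes because $z^2=0$.
By \eqref{eq:duality} and $|X|^2=4$,
\begin{equation}\label{eq:rank-one}
 v^*Sv\leq|(x^*x)_-|^2+|(Dx)_-|^2,\qquad |D|^2\leq4-2m.
\end{equation}

\begin{proposition}\label{prop:spectrum}
Suppose that $S\neq0$. Let $\tau$ be the sum of its positive eigenvalues,
let $\lambda$ be the largest one, and put $\Delta=\max(0,2\lambda-\tau)$. Then
\[
 \tau^2+\tfrac12\Delta^2\leq9.
\]
Equality holds only if $\tau=3$. In that case $\lambda\leq\frac32$, and $X$ is
block off-diagonal for the positive spectral projection of $S$.
\end{proposition}

\begin{proof}
Let $\Pi$ be this projection and let $v$ be a unit eigenvector for $\lambda$.
Write $|b|^2=2-\delta$, so that $|a|^2+|c|^2=2\delta$, and define $u$ as in
Lemma~\ref{lem:quartic}. By \eqref{eq:block} and the two lemmas,
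\[
 \tau\leq\tfrac34(2-\delta)^2-u^2+\tfrac54(2-\delta)\delta
 \leq3-u^2-\tfrac12\delta.
\]
We may thus write
\begin{equation}\label{eq:deficit}
 \tau=3-t^2,\qquad t\geq0,\qquad u^2+\tfrac12\delta\leq t^2.
\end{equation}

We next give two bounds for $\lambda$. Splitting $v^\perp$ into its
intersections with the image and the kernel of $\Pi$, write
\[
 x=\begin{bmatrix}p\\q\end{bmatrix},\qquad
 D=\begin{bmatrix}a'&r\\r^*&c\end{bmatrix}.
\]
Put $P=|p|^2$, $Q=|q|^2$, $R=|r|^2$ and $2L=|z|^2+|a'|^2+|c|^2$. Then
\[
 P+L=\delta,\qquad Q+R=2-\delta,\qquad Q\leq1-\tfrac12\delta+u.
\]
In particular, $QR\leq1$, and $s=m-1$ satisfies $s\leq u+\frac12(P-L)$.
By \eqref{eq:rank-one} and the two lemmas,
\begin{equation}\label{eq:global}
 \lambda\leq\tfrac12m^2+\tfrac58m(4-2m)=\tfrac74+s-\tfrac34s^2\leq\tfrac{25}{12}.
\end{equation}
Applying Lemma~\ref{lem:mixed} instead to $a'p$ and $cq$, we get
\begin{align*}
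 |(Dx)_-|^2&\leq\Bigl(\sqrt{\tfrac58P}\,|a'|+\sqrt{RQ}\Bigr)^2
 +\Bigl(\sqrt{RP}+\sqrt{\tfrac58Q}\,|c|\Bigr)^2\\
 &\leq Rm+\tfrac54Lm+\sqrt{10PL}.
\end{align*}
Now $R=2-m-L$, $m\leq2$ and $\sqrt{10PL}\leq\frac32P+2L$. Hence
\begin{equation}\label{eq:local}
\begin{aligned}
 \lambda&\leq2m-\tfrac12m^2+\tfrac14Lm+\sqrt{10PL}\\
 &\leq\tfrac32+s+\tfrac12L+\tfrac32P+2L\leq\tfrac32+u+2\delta.
\end{aligned}
\end{equation}

If $t=0$, then $u=\delta=0$, and \eqref{eq:local} gives all the assertions.
If $t>\frac34$, then $\Delta\leq\tau<\frac{39}{16}<\sqrt6$, and the inequality
is strict. It remains to show, for $0<t\leq\frac34$, that
\begin{equation}\label{eq:goal}
 \Delta^2<2(9-\tau^2)=t^2(12-2t^2).
\end{equation}
For $t\leq\frac13$, write $u=\rho t$ with $0\leq\rho\leq1$.
By \eqref{eq:deficit} and \eqref{eq:local},
\[
 \Delta/t\leq2\rho+(9-8\rho^2)t\leq3+2\rho-\tfrac83\rho^2\leq\tfrac{27}8.
\]
For $\frac13\leq t\leq\frac12$, we have $s\leq u-u^2+t^2\leq t$, so
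\eqref{eq:global} gives
\[
 \Delta/t\leq\tfrac1{2t}+2-\tfrac t2\leq\tfrac{10}3<\tfrac{27}8.
\]
Since $(27/8)^2<23/2$, this proves \eqref{eq:goal} for $t\leq\frac12$.
For $\frac12\leq t\leq\frac34$, the last bound in \eqref{eq:global} gives
$\Delta/t\leq\frac7{6t}+t<3$, which again implies \eqref{eq:goal}.
\end{proof}

\section{Alternating traces in degree five.}\label{sec:five}

Let $n\geq4$ and let $K$ be the comass of $\omega_5$ on $\su(n)$.
By Example~\ref{ex:clifford}, $K\geq3$. Fix a calibrated plane $W$, oriented
by $\omega_5$.

\begin{lemma}\label{lem:critical}
Every positively oriented orthonormal basis $A_0,\ldots,A_4$ of $W$ satisfies
$\St_4(A_1,\ldots,A_4)=KA_0$.
\end{lemma}

\begin{proof}
The matrix $S=\St_4(A_1,\ldots,A_4)$ is traceless and Hermitian. It is
orthogonal to $A_1,\ldots,A_4$, since $\omega_5$ is alternating. Thus
$\|S\|=\omega_5(S/\|S\|,A_1,\ldots,A_4)\leq K=\tr(A_0S)$, and equality holds
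in the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[The choice of basis]\label{lem:topology}
The basis can be chosen so that $S=KA_0$ satisfies $\lambda\leq\tau/2$, in the
notation of Proposition~\ref{prop:spectrum}.
\end{lemma}

\begin{proof}
This is clear if some unit vector of $W$ has a multiple largest eigenvalue.
Otherwise, each point $A_0$ of the unit sphere $S^4\subset W$ has a top
eigenline that depends continuously on $A_0$. For a unit vector $v$ in that
line, put
\[
 \eta_{A_0}(B,C)=\sqrt{-1}\,v^*[B,C]v,\qquad B,C\in T_{A_0}S^4.
\]
This is a continuous real two-form on $S^4$. Its anti-self-dual part vanishes
somewhere. Otherwise, after normalization, it would define an almost complex
structure on $S^4$, and there is none \cite[\S41]{Steenrod}.

Take $A_0$ to be such a zero, and complete it to a positively oriented
orthonormal basis. Since $v^*X^2v=x^*x$, we have $(x^*x)_-=0$.
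By \eqref{eq:rank-one} and the last assertion of Lemma~\ref{lem:mixed},
\[
 \lambda=v^*Sv\leq\tfrac12m(4-2m)\leq1.
\]
As $S$ is traceless, $9\leq\|S\|^2\leq2\tau^2$. Hence $\tau>2\geq2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Choose the basis of Lemma~\ref{lem:topology}. The squares of the positive
eigenvalues of $S$ have sum at most $\lambda\tau\leq\tau^2/2$. The matrix
$-S=\St_4(-A_1,A_2,A_3,A_4)$ has the same $\tau$; let $\lambda'$ and $\Delta'$
be its other two quantities. The squares of its positive eigenvalues have sum
at most $\tau^2/2$ if $\lambda'\leq\tau/2$, and at most
$\lambda'^2+(\tau-\lambda')^2$ otherwise. In both cases the bound is
$(\tau^2+\Delta'^2)/2$. By Proposition~\ref{prop:spectrum},
\[
 K^2=\|S\|^2\leq\tau^2+\tfrac12\Delta'^2\leq9.
\]
Thus $K=3$ and $\tau=3$.

Apply the last assertion of the proposition to both $S$ and $-S$. The
eigenvalues of $S$ lie in $[-\frac32,\frac32]$, their absolute values have sum
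$6$, and their squares have sum $9$. So the nonzero ones are $\pm\frac32$,
each with multiplicity two. Moreover, the only nonzero blocks of $X$ are a
$2\times2$ block $b$ between these two eigenspaces and its adjoint.
By \eqref{eq:block},
\[
 |b|^2=2,\qquad |\tr(bb^*)^2|=|\tr(b^*b)^2|=3.
\]
After changing the sign of $A_4$ if necessary, Lemma~\ref{lem:quartic} gives
$b_i=\overline{\sigma_i}R$ in a suitable basis. Applied to $b^*$, it gives
$4R^*R=\sum b_i^*b_i\leq I_2$. This matrix has trace $2$, so $2R$ is unitary,
and we may assume that $2R=I_2$. Then $2A_i=\pm\gamma_i\oplus0$ for
$0\leq i\leq4$. Example~\ref{ex:clifford} identifies $W$ and gives the
converse.
\end{proof}

The set
\[
 \Sigma=\Bigl\{x_5I+\sqrt{-1}\sum_{i=0}^4x_i\gamma_i\Bigm|x\in S^5\Bigr\}
 \subset\SU(4)\subset\SU(n)
\]
is a round sphere of radius $2$ and volume $32\pi^3$. It represents the
Atiyah--Bott--Shapiro generator of $\pi_5(\SU(n))$ \cite{ABS}. Its homology
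class is therefore $2\xi$, where $\xi$ generates $H_5(\SU(n),\Z)\cong\Z$;
see \cite[Appendix B]{MMS}.

\begin{corollary}\label{cor:cycles}
Let $n\geq4$ and $j\neq0$. Every integral cycle in $\SU(n)$ of class $j\xi$
has mass at least $16\pi^3|j|$. Equality holds exactly when $j$ is even and the
cycle is a sum of $|j|/2$ spheres $g\Sigma g'$ with $g,g'\in\SU(n)$, oriented
according to the sign of $j$.
\end{corollary}

\begin{proof}
Every point of $\Sigma$ is $h^2$ for some $h\in\Sigma$, and the Clifford
relations give $h\Sigma h=\Sigma$. The tangent plane at $h^2$ thus
left-translates to $h^{-1}W_2h$, and $\Sigma$ is calibrated. This proves the
inequality, and shows that equality holds exactly for calibrated cycles.

We claim that every smooth calibrated submanifold is totally geodesic.
After translation, consider it at the identity with tangent plane $W_2$.
In the left trivialization, its tangent planes lie in the adjoint orbit of
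$W_2$, and the Levi-Civita connection differs from the trivial one by inner
derivations. Its second fundamental form is therefore
$(B,C)\mapsto[\zeta(B),C]^\perp$ for a linear map $\zeta:W_2\to\su(n)$, and
this expression is symmetric in $B,C$.

The components of $\zeta$ in $\spp(2)$ and in the centralizer of $\su(4)$
contribute nothing. The component $\zeta'$ in $W_2$ satisfies
$\zeta'(B)\wedge C=\zeta'(C)\wedge B$ in $\Lambda^2W_2\cong\spp(2)$. Wedging
with $B$ shows that $\zeta'$ is scalar, and then the equation gives
$\zeta'=0$. The $4\times(n-4)$ blocks $\zeta_i$ of $\zeta(\gamma_i)$ satisfy
$\gamma_l\zeta_i=\gamma_i\zeta_l$. Hence $\gamma_l\zeta_l=-\gamma_i\zeta_i$ for
all $i\neq l$, which forces $\zeta_i=0$. This proves the claim.

By Almgren's theorem \cite{Almgren}, the support of a mass-minimizing
five-cycle is a smooth submanifold outside a closed set of Hausdorff dimension
at most three. For a calibrated cycle, each component of this submanifold is
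open in some $g\Sigma g'$, by the claim. It is also closed in the complement of
the singular set in that sphere, and this complement is connected. The
multiplicity is constant on each component, so the cycle is a sum of such
spheres. Comparing masses gives their number.
\end{proof}

\section{Principal subspaces in higher degree.}\label{sec:higher}

In this section $d=2k+1$, and $v$ is uniformly distributed on the unit sphere.

\begin{lemma}\label{lem:average}
Let $A_0,\ldots,A_{2k}$ be an orthonormal basis of $W_k\subset\su(n)$, and put
$w=|\omega_d(A_0,\ldots,A_{2k})|$. Then
\begin{align}
 w&\leq\frac{2^k\sqrt n}{d}\prod_{j=1}^k\Bigl(1+\frac jn\Bigr),
 \label{eq:small}\\
 w&\leq\frac{(d/k)^k}{\sqrt d}\sqrt{\frac n{n+1}}\,
 \prod_{j=1}^{k-1}\Bigl(1+\frac j{n+1}\Bigr)\qquad\text{if }n\geq2k.
 \label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
Let $X=\sum A_i\theta_i$, now a one-form on $\R^d$. For $v\in\C^n$, the mean of
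$(vv^*)^{\otimes(k+1)}$ is the sum of all permutation operators divided by
$n(n+1)\cdots(n+k)$. Since $\tr X^{2j}=0$ for $j\geq1$, only the $k!$ full
cycles contribute to
\[
 \E\bigl[(v^*Xv)(v^*X^2v)^k\bigr]=\frac{k!\,\tr X^d}{n(n+1)\cdots(n+k)}.
\]
Fix $v$ and put $y=|v^*Xv|^2$. After an orthogonal change of basis, we have
$v^*Xv=\sqrt y\,\theta_0$ and
$v^*X^2v\equiv\sum_{j=1}^kt_j\theta_{2j-1}\theta_{2j}$ modulo $\theta_0$.
Here $|t_j|\leq\|A_{2j-1}v\|^2+\|A_{2j}v\|^2$. Schur's lemma gives
$\sum A_i^2=(d/n)I$, so $\sum|t_j|\leq d/n-y$. Hence
\[
 dw\leq n(n+1)\cdots(n+k)\,\E h(y),\qquad
 h(y)=\sqrt y\,\Bigl(\frac{d/n-y}{k}\Bigr)^k.
\]
The maximum of $h$ on $[0,d/n]$ is at $1/n$, which gives \eqref{eq:small}.
On $[0,1/n]$ the function $h$ is increasing and concave, so $h(\min(y,1/n))$
is a concave majorant of $h$. Finally, $\E y=d/(n(n+1))$, which is at most
$1/n$ if $n\geq2k$. Jensen's inequality gives \eqref{eq:large}.
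\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
For $k=1$, the $\su(2)$ relations give $w^2=12/(n(n^2-1))$, whereas
$|\omega_3|=\sqrt2$ on the standard $\su(2)$. Thus $W_1$ is calibrated exactly
when $n=2$.

If $(n,k)=(3,2)$ or $(4,3)$, then $W_k$ is the orthogonal complement of $W_1$
in $\su(3)$ or $\spp(2)$, respectively. On that algebra, $\omega_d$ is a
multiple of the Hodge dual of $\omega_3$. It therefore either vanishes or is
larger on the complement of a standard $\su(2)$, and $W_k$ is not calibrated.
If $k=2$ and $n\geq4$, Theorem~\ref{thm:five} applies. For $n\geq5$ the
matrices of a calibrated plane have a common kernel, which is excluded for
$W_2\subset\su(n)$ by $\sum A_i^2=(5/n)I$.

Now let $k\geq3$. The matrix units satisfy
\[
 \St_{2k}(E_{01},E_{10},\ldots,E_{0k},E_{k0})
 =k!\,E_{00}-(k-1)!\sum_{j=1}^kE_{jj}.
\]
A unitary change of basis makes these $2k$ arguments Hermitian, so the comass
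of $\omega_d$ is at least $k!\sqrt{1+1/k}$. For $k=3$ this exceeds $6.92$.
On the other hand, \eqref{eq:small} gives $w<6.87$ for $n=5$, and
\eqref{eq:large} gives $w<6.54$ for $n=6$ and $w<6.76$ for $n\geq7$.
For $k\geq4$, the two bounds give
\[
 w\leq\tfrac{\sqrt7}9\,3^k\quad(n<2k),\qquad
 w\leq\tfrac{\sqrt e}3\,2^ke^{(k-1)/4}\quad(n\geq2k).
\]
Both expressions are less than $k!$ when $k=4$, and they grow by a factor of
at most $3$ when $k$ increases by one.
\end{proof}

We turn to $\so(2\ell)$, with $k=\ell-1$ and $d=2\ell-1$. We scale the metric
so that the $e_a\wedge e_b$, for $0\leq a<b\leq d$, are orthonormal. Up to a
nonzero factor, the primitive form associated with the Pfaffian is
\[
 \varphi(A_1,\ldots,A_d)=\E\det(v,A_1v,\ldots,A_dv),\qquad v\in S^d.
\]
On $\so(2\ell-1)^\perp=e_0\wedge e_0^\perp$, suitably oriented, the determinant
equals $v_0^{2k}$ \cite[Sections 4.1--4.2]{Hitchin2023}.

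\begin{proposition}\label{prop:determinant}
Let $k\geq3$ and let $A_1,\ldots,A_d\in\so(d+1)$ be orthonormal. Then
\[
 \E\,|\det(v,A_1v,\ldots,A_dv)|\leq\E v_0^{2k}.
\]
Equality holds only if the $A_i$ span $e\wedge e^\perp$ for a unit vector $e$.
\end{proposition}

\begin{proof}
Let $f(v)$ be the absolute value of the determinant. Choose the basis
$e_0,\ldots,e_d$ to diagonalize $M=\sum A_i^TA_i$, with eigenvalues
$m_0\geq m_1\geq\cdots$. The numbers $w_{ab}=\sum_i(A_i)_{ab}^2$ lie in $[0,1]$
and satisfy $\sum_{a<b}w_{ab}=d$ and $m_a=\sum_bw_{ab}$. Thus
\[
 \tr M=2d,\qquad \varepsilon:=d-m_0\geq0,\qquad m_0+m_1+m_2\leq d+3.
\]

Suppose first that $\varepsilon\leq k$. Let $C_i$ be the compression of $A_i$
to $e_0^\perp$, and put $N=\sum C_i^TC_i$. Then $\tr N=2\varepsilon$. Also
$0\leq N\leq\varepsilon I$, since the nonzero singular values of a skew matrix
occur in pairs. Write $v=v_0e_0+(1-v_0^2)^{1/2}y$ with $y$ a unit vector in
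$e_0^\perp$, and put $\beta=\sum_i(y^TA_ie_0)^2\in[0,1]$.

The operator $\sum_i(A_iv)(A_iv)^T$ on $v^\perp$ has determinant $f(v)^2$.
Its diagonal entry at a unit vector of $v^\perp$ in the plane of $e_0$ and $y$
is $\beta$. Its other $2k$ diagonal entries have sum
$v^TMv-\beta=(d-\varepsilon-\beta)v_0^2+v^TNv$. By Hadamard's inequality and
the inequality of the means,
\[
 f(v)\leq\sup_{0\leq\beta\leq1}\sqrt\beta\,
 \Bigl(\frac{(d-\varepsilon-\beta)v_0^2+v^TNv}{2k}\Bigr)^k.
\]
The mean of the right side is a convex $\mathrm O(d)$-invariant function of
$N$. Moreover, $N$ is $\varepsilon$ times a convex combination of projections
of rank two. Hence
\[
 \E f\leq F(\varepsilon):=\E\sup_{0\leq\beta\leq1}\sqrt\beta\,
 \Bigl(\frac{(d-\varepsilon-\beta)v_0^2+\varepsilon(v_1^2+v_2^2)}{2k}\Bigr)^k.
\]
The function $F$ is convex on $[0,k]$. At $\varepsilon=0$ the supremum is
attained at $\beta=1$, so $F(0)=\E v_0^{2k}$. Since
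$\E(v_0^2+v_1^2+v_2^2)^k=d\,\E v_0^{2k}$, we have
\[
 \frac{F(k)}{F(0)}\leq d\sup_{0\leq\beta\leq1}\sqrt\beta\,
 \Bigl(\frac{k+1-\beta}{2k}\Bigr)^k=d\Bigl(\frac{d+1}{2d}\Bigr)^{d/2}<1.
\]
Indeed, the square of this bound is $4^7/7^5$ for $d=7$, and the bound is at
most $d\sqrt e\,2^{-d/2}$ for $d\geq9$. Thus $\E f\leq F(0)$, with strict
inequality unless $\varepsilon=0$. In that case every $C_i$ vanishes, and the
$A_i$ span $e_0\wedge e_0^\perp$.

Suppose now that $\varepsilon\geq k$, so that $m_0\leq k+1$. We use
$f(v)\leq(v^TMv/d)^{d/2}$. Let $g$ be a standard Gaussian vector in $\R^{d+1}$,
and put $Q=g^TMg$. We have $\E v_0^{2k}=(2k-1)!!/\E\|g\|^{2k}$, and
log-convexity of $\Gamma$ gives
\[
 \E\|g\|^d/\E\|g\|^{2k}=\sqrt2\,\Gamma(d+\tfrac12)/\Gamma(d)\geq\sqrt{2d-1}.
\]
By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}\label{eq:moments}
 d^{-d/2}\bigl(\E Q^k\,\E Q^{k+1}\bigr)^{1/2}<(2k-1)!!\sqrt{2d-1}.
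\end{equation}
The $j$th cumulant of $Q$ is $2^{j-1}(j-1)!\tr M^j\leq2d\,(j-1)!\,(d+1)^{j-1}$.
These upper bounds are the cumulants of a gamma distribution, so
$\E Q^j\leq\prod_{i=0}^{j-1}(2d+i(d+1))$. For $k=4$, the left side of
\eqref{eq:moments} is then less than $356<105\sqrt{17}$. For $k\geq5$, it is at
most $(k+1)!\sqrt{e(k+2)}$. This suffices because $(k+1)!\leq(2k-1)!!$ and
$e(k+2)<4k+1$.

For $k=3$, we have $m_0\leq4$ and $m_0+m_1+m_2\leq10$. Therefore
\[
 \mu:=\tr M^2\leq14m_2+4(m_0+m_1-2m_2)\leq40+2m_2\leq\tfrac{140}3.
\]
Using $\tr M^3\leq4\mu$ and $\tr M^4\leq16\mu$ in the cumulants, we obtain
\[
 \E Q^3\leq2744+116\mu<8158,\qquad
 \E Q^4\leq38416+4912\mu+12\mu^2\leq293776.
\]
Since $8158\cdot293776<2.4\cdot10^9<7^7\cdot15^2\cdot13$, this proves
\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
For $\ell\geq4$, apply Proposition~\ref{prop:determinant}. For $\ell=3$, the
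isomorphism $\so(6)\cong\su(4)$ carries $\so(5)^\perp$ to a conjugate of $W_2$
and $\varphi$ to a nonzero multiple of $\omega_5$, so Theorem~\ref{thm:five}
applies.
\end{proof}

\begin{corollary}\label{cor:spin}
For every $\ell\geq3$, the sphere $\{ve_0\mid v\in S^{2\ell-1}\}$ of Clifford
products and the subgroup $\Spin(2\ell-1)$ have least volume in their real
homology classes in $\Spin(2\ell)$. In particular, $\mathrm{Sp}(2)$ is
homologically volume minimizing in $\SU(4)$.
\end{corollary}

\begin{proof}
The right translate to the identity of the tangent plane of the sphere at
$ve_0$ is $v\wedge v^\perp$, which is calibrated by $\varphi$. The Hodge dual of
$\varphi$ is invariant and calibrates the orthogonal complements of these
planes, among them $\so(2\ell-1)$.
\end{proof}

\end{document}
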